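\documentclass{amsart}
\usepackage{amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\N}{\mathcal{N}}
\newcommand{\K}{\mathcal{K}}
\newcommand{\Q}{\mathcal{Q}}
\newcommand{\LL}{\mathcal{L}}
\newcommand{\mass}{\mathbf{M}}
\newcommand{\jp}[1]{\langle #1\rangle}
\DeclareMathOperator{\dv}{div}

\begin{document}

\title[Stable and entire singular solutions]{Stable and entire solutions to the minimal surface system with large singular sets}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Mooney and Savin found boundary data for which area-minimizing sequences of Lipschitz graphs converge to a current with an interior vertical and non-minimal part. We show that this happens on every smooth bounded domain, for an open set of boundary data, and near any prescribed compact set, in all dimensions $n\ge3$ and codimensions $m\ge2$. In every large even dimension we also construct an entire minimizer whose vertical part is compact and non-minimal, and which is a Lipschitz graph near infinity. No such entire minimizer exists in dimension three.
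\end{abstract}
\maketitle

\section{Introduction}

Let $U\subset\R^n$ be a smooth bounded domain, and consider the problem of minimizing area among graphs of Lipschitz maps $U\to\R^m$ with boundary data $\varphi$. When $m=1$, limits of minimizing sequences are smooth inside $U$, and vertical pieces can form only over $\partial U$ (see \cite{Giu}). In higher codimension, Lawson and Osserman \cite{LO} showed that a smooth graph of least area still exists when $n=2$ and $U$ is convex, but that the Dirichlet problem for the minimal surface system can be unsolvable on a ball in $\R^4$. Minimizing sequences do subconverge, to the Cartesian currents of Giaquinta-Modica-Sou\v{c}ek \cite{GMS}.

Mooney and Savin \cite[Theorem 1.2]{MS} showed, for $n=3$ and $m=2$, that the limit can have an interior vertical part which has positive area and is not minimal. Their example is obtained by solving a Cauchy problem outwards from the vertical part. It therefore concerns one particular boundary datum, on a thin neighborhood of the singular set. In \cite[Remark 1.4]{MS} they ask for examples in which the vertical part is far from the boundary (``comes from infinity''), and they ask about its stability. In this paper we address both questions.

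To state the results, let $\K(U,\varphi)$ be the class of integer rectifiable $n$-currents $S$ of finite mass, supported in $\overline U\times\R^m$, whose boundary is the graph of $\varphi$ and which satisfy
$$S(\eta\,dy_1\wedge\dots\wedge dy_n)\ge0\quad\text{for all }\eta\ge0.$$
Here $y$ is the variable in $U$. This class contains the Lipschitz graphs with data $\varphi$, and their weak limits under an area bound. We call $T$ \emph{the minimizer} for $(U,\varphi)$ if it is the only element of least mass in $\K(U,\varphi)$, and every area-minimizing sequence of Lipschitz graphs with data $\varphi$ converges to $T$, weakly and in mass. When $T$ is a $C^1$ submanifold, its \emph{vertical part} $V$ is the set where the tangent plane projects singularly to the $y$ subspace, and its \emph{singular set} $\Sigma$ is the projection of $V$. We fix $\alpha\in(0,1)$ throughout.

\begin{thm}\label{main}
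Let $n\ge3$ and $m\ge2$. Let $U\subset\R^n$ be any smooth bounded domain, $K\subset U$ any nonempty compact set, and $\epsilon>0$. There is an open set $\mathcal O\subset C^{2,\alpha}(\partial U;\R^m)$, containing smooth maps, such that for every $\varphi\in\mathcal O$ the minimizer $T$ for $(U,\varphi)$ exists, is an embedded $C^{1,\alpha}$ submanifold, and satisfies:
\begin{enumerate}
\item $\Sigma$ is a compact subset of $U$ within Hausdorff distance $\epsilon$ of $K$. If $K$ is a point, then $V$ has diameter less than $\epsilon$.
\item Over $U\setminus\Sigma$, $T$ is the graph of an analytic solution $u$ to the minimal surface system.
\item For each $y\in K$, the mean curvature of $T$ is nonzero on a subset of $V\cap(B_\epsilon(y)\times\R^m)$ of positive $\mathcal H^n$ measure, and $u$ has jump discontinuities on a subset of $B_\epsilon(y)$ of positive $\mathcal H^{n-1}$ measure.
\end{enumerate}
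\end{thm}

Taking $U=B_1$ and $K=\{0\}$ and rescaling, we get stable vertical parts of unit diameter at an arbitrarily large distance from the boundary. Taking $K$ to fill most of $U$, we get singular sets that are $\epsilon$-dense. The range of $n$ and $m$ is optimal, since on a ball smooth data admit a smooth graph of least area when $m=1$ or $n=2$.

In high dimensions the boundary can be removed altogether.

\begin{thm}\label{entire}
For every sufficiently large even $n$ there exist $m$ and a properly embedded $n$-dimensional $C^{1,\alpha}$ submanifold $T\subset\R^n\times\R^m$ such that:
\begin{enumerate}
\item $V$ is compact, and the mean curvature of $T$ is nonzero on a subset of $V$ of positive $\mathcal H^n$ measure.
\item Over $\R^n\setminus\Sigma$, $T$ is the graph of an analytic solution $u$ to the minimal surface system. The map $u$ is Lipschitz outside a ball, and has jump discontinuities on a set of positive $\mathcal H^{n-1}$ measure.
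\item For every ball $B\supset\Sigma$, the part of $T$ over $B$ is the minimizer for $(B,u|_{\partial B})$.
\end{enumerate}
\end{thm}

Some restriction on the dimension is needed here: Theorem \ref{entire} is false for $n=3$, in every codimension (Proposition \ref{liouville}).

\begin{rem}
We do not know whether Theorem \ref{entire} holds for all $n\ge4$, or whether there are entire examples in $\R^3$ that are not Lipschitz near infinity. Our description of the vertical part is also less precise than the one in \cite{MS}, where it is parametrized by an analytic convex domain and $T$ is $C^{1,1}$. The general regularity questions in \cite[Remark 1.3]{MS} are not treated here.
\end{rem}

We follow a strategy that was proposed in \cite{MS} and left open there. One starts from a minimal graph of a map $w_0$ for which $\partial_1w_0^1$ has an interior minimum $\kappa_0$. One then minimizes area subject to $\partial_1w^1\ge\kappa$, with $\kappa$ slightly larger than $\kappa_0$, and rotates so that the contact set becomes vertical. The Euler-Lagrange system for this problem, and the use of its multiplier in a calibration, are due to \cite{MS}. What is missing there is a solution of the constrained problem with a uniform bound on the gradient. We obtain one by minimizing under an artificial $W^{2,q}$ bound, and showing that this bound is not attained. The variation that shows this is the nonlinear resolvent of Brezis and Stampacchia \cite{BS}.

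It remains to find $w_0$. For Theorem \ref{main} we stretch the point singularity of \cite[Section 3]{MS} along a segment, and break it into finitely many points at prescribed positions. For Theorem \ref{entire} we observe that if a nonconstant component of an entire solution has gradient tending to zero at infinity, then one of its derivatives has an interior minimum. We find such a solution near one of the equivariant entire graphs of Xu-Yang-Zhang \cite{XYZ1}, which generalize those of Ding-Yuan \cite{DY}. In high dimensions we calibrate that graph, in a way that survives perturbation, by adapting the vanishing calibrations of Lawlor \cite{La}. Lawlor's method was applied to other Lawson-Osserman cones in \cite{XYZ2}.

The paper is organized as follows. Section \ref{Prelims} contains notation and a criterion for being the minimizer. In Section \ref{FBP} we solve the free boundary problem. We prove Theorem \ref{main} in Section \ref{Bounded} and Theorem \ref{entire} in Section \ref{Entire}. Section \ref{Three} treats entire minimizers in dimension three.

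\section{Preliminaries}\label{Prelims}

\subsection{Minimal Surface System}
We use coordinates $(x,z)\in\R^n\times\R^m$, with $x=(x_1,x')$, and we sum over repeated indices. Let $q>n$ be given by $\alpha=1-n/q$. For $P\in\R^{m\times n}$ let $F(P)=\sqrt{\det(I+P^TP)}$, and let $\xi(P)$ be the unit $n$-vector orienting the graph of $P$. We write
$$\M w:=\dv DF(Dw),\qquad g:=I+Dw^TDw.$$
The $z$ component of the mean curvature vector of the graph of $w$ is $\M w/F(Dw)$. The minimal surface system is $\M w=0$, and its $C^1$ solutions are analytic \cite{Mo}. We have (see \cite[Section 2.1]{MS})
$$F(Dw)g^{ij}w^\gamma_{ij}=(\M w)^\gamma+(\M w\cdot\partial_jw)\partial_jw^\gamma.$$
This identity is algebraic in $Dw$ and $D^2w$, so it holds almost everywhere for $W^{2,q}$ maps. Thus the system can be written $g^{ij}w_{ij}=0$, and if $\M w=(f,0,\dots,0)$, then
\begin{equation}\label{scalar}
f=a^{ij}(Dw)w^1_{ij},\qquad a(Dw):=\frac{F(Dw)}{1+|\nabla w^1|^2}\,g^{-1}.
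\end{equation}

\subsection{Vertical Parts}\label{Vert}
Given $\kappa\in\R$, we define new orthonormal coordinates $(y,\hat z)$ by
$$y=\Big(\frac{z_1-\kappa x_1}{\sqrt{1+\kappa^2}},\,x'\Big),\qquad \hat z=\Big(\frac{x_1+\kappa z_1}{\sqrt{1+\kappa^2}},\,z_2,\dots,z_m\Big).$$
These are the coordinates in which our theorems will hold. We let $Y(x)$ be the $y$ coordinate of $(x,w(x))$, and set
$$\Theta:=(dz_1-\kappa\,dx_1)\wedge dx_2\wedge\dots\wedge dx_n=\sqrt{1+\kappa^2}\,dy_1\wedge\dots\wedge dy_n.$$
On the graph of $w$ we have $\Theta=(\partial_1w^1-\kappa)\,dx$. The free boundary problem of \cite{MS} is
\begin{equation}\label{FB}
\begin{gathered}
\partial_1w^1\ge\kappa,\qquad \M w=(\partial_1H,0,\dots,0),\\
H\ge0,\qquad H=0\ \text{ a.e. outside }Z:=\{\partial_1w^1=\kappa\}.
\end{gathered}
\end{equation}
For us $Z$ will be compact, $w\in W^{2,q}_{loc}$, and $H,\partial_1H\in L^q$.

Suppose that $w$ solves (\ref{FB}) in $\Omega$, and extends to a $C^1$ map on a convex set with $\partial_1w^1>\kappa$ outside $Z$. The vertical part of the graph is the part over $Z$, and $\Sigma=Y(Z)$. Since $Y$ is monotone on lines in the $x_1$ direction, $Y^{-1}(\Sigma)=Z$ and $Y$ is injective elsewhere. Hence the rest of the graph is the graph, in $(y,\hat z)$, of an analytic solution $u$ to the minimal surface system.

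Suppose also that $\partial_1H\not\equiv0$ in a ball $B$. Then the mean curvature is nonzero over a subset of $Z\cap B$ of positive measure. Moreover $H$ is continuous on almost every line $\{x'=\text{const}\}$, so for a set of $x'$ of positive measure this line meets $Z\cap B$ in a set containing a segment. The map $Y$ collapses such a segment to a point where $u^1$ jumps. Thus $u$ jumps on a subset of $Y(B)$ of positive $\mathcal H^{n-1}$ measure.

\subsection{Calibration}
For a $C^1$ map $w$ let
$$\eta^\gamma_i:=d(z_\gamma-w^\gamma)\wedge\iota_{e_i}dx,\qquad\text{so that}\qquad \eta_i^\gamma\big(F(P)\xi(P)\big)=P^\gamma_i-\partial_iw^\gamma.$$
For continuous $\sigma=(\sigma^\gamma_i(x))$ we have $d(\sigma^\gamma_i\eta^\gamma_i)=-(\dv\sigma^\gamma)\,dz_\gamma\wedge dx$ in the sense of distributions. In particular the form
$$\omega_w:=F(Dw)\,dx+F_{p^\gamma_i}(Dw)\,\eta^\gamma_i$$
satisfies $d\omega_w=-(\M w)^\gamma dz_\gamma\wedge dx$. It is shown in \cite[Sections 2.2 and 4.3]{MS} that there is $\delta_0(n,m)>0$ such that if $|Dw|<\delta_0$, then $\omega_w(\xi)\le1$ for all unit simple $n$-vectors $\xi$, with equality exactly when $\xi=\xi(Dw(x))$. We decrease $\delta_0$ so that in addition $D^2F(Dw)\ge I/2$ and $|\omega_w-dx|\le1/2$.

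The next lemma is the calibration argument of \cite{MS}, adapted to rough multipliers and supplemented by uniqueness.

\begin{lem}\label{criterion}
Let $\Q\subset\R^n$ be open and convex, and let $w\in C^1(\Q;\R^m)$ satisfy $\partial_1w^1\ge\kappa$. Assume that $Z$ is a compact subset of a $C^1$ domain $\Omega\subset\subset\Q$, and that $Y(\partial\Omega)=\partial U$. Let $T$ be the graph of $w$ over $\Omega$, and write its boundary as the graph of $\varphi$ over $\partial U$. Let $\mathcal R$ be a compact box in the $\hat z$ subspace whose interior contains the projection of $\overline T$, and assume that $\overline U\times\mathcal R$ lies in $\mathcal B:=\Q\times\{|z|<R\}$, where $R\le\infty$.

Suppose that $H(x)\ge0$ is integrable and vanishes outside $Z$, and that $\omega$ is a continuous $n$-form on $\mathcal B$ such that
\begin{enumerate}
\item[(a)] $d\omega=-\partial_1H\,dz_1\wedge dx$;
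\item[(b)] $\omega(\xi)\le1$ for unit simple $\xi$, with equality at $(x,z)$ only if $\xi=\xi(Dw(x))$;
\item[(c)] $\omega=1$ on the tangent planes of $T$.
\end{enumerate}
Then $T$ is the minimizer for $(U,\varphi)$.
\end{lem}

\begin{proof}
Take $\psi\in C^\infty_0(\Omega)$ with $\partial_1\psi>0$ on $Z$. For small $t>0$, the map $Y_t$ associated to $w+t\psi e_1$ has a positive derivative along lines in the $x_1$ direction. It is therefore a diffeomorphism of $\Q$ onto its image. It sends $\partial\Omega$ to $\partial U$, and hence $\Omega$ to $U$. Thus $T$ is a $C^1$ limit of Lipschitz graphs over $U$ with data $\varphi$, and $T\in\K(U,\varphi)$. By the Federer-Fleming compactness theorem \cite{FF} and lower semicontinuity of mass, it now suffices to show that $S\in\K(U,\varphi)$ and $\mass(S)\le\mass(T)$ imply $S=T$.

Assume first that $S$ is supported in $\overline U\times\mathcal R$. By (a), $\omega-H\Theta$ is closed. Its mollifications $\omega_t-H_t\Theta$ are exact near the supports, and $H_t\ge0$. Hence
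$$S(\omega_t)\ge S(\omega_t-H_t\Theta)=T(\omega_t)-\int_\Omega H_t\,(\partial_1w^1-\kappa)\,dx.$$
Letting $t\to0$ gives $S(\omega)\ge\mass(T)$. By (b), $S$ is oriented by $\xi(Dw(x))$ almost everywhere. The image $S'$ of $S$ under $(x,z)\mapsto(x,z-w(x))$ is then oriented by $e_1\wedge\dots\wedge e_n$, and $\partial S'$ lies in $\{z=0\}$. Testing $\partial S'$ with $\eta(z)x_1\,dx_2\wedge\dots\wedge dx_n$, where $\eta\ge0$ vanishes near $0$, gives $\int\eta\,d\|S'\|=0$. So $S'$ lies in $\{z=0\}$, and $S=T$ by the constancy theorem.

In general, apply this to the image of $S$ under the nearest point projection of $\hat z$ to $\mathcal R$. This image belongs to $\K(U,\varphi)$ and has mass at most $\mass(S)$. We find that $S=T$ where $\hat z$ is interior to $\mathcal R$, and this accounts for all of the mass of $S$.
\end{proof}

\section{A free boundary problem}\label{FBP}

Let $n\ge3$, and let $\Omega_0$ be either a smooth bounded domain or $\R^n$. Let $w_0$ solve the minimal surface system in an open set $\Q\supset\overline{\Omega_0}$, with $Dw_0$ and $D^2w_0$ bounded. We make two assumptions.
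\begin{enumerate}
\item[(S)] There is $c>0$ such that $\int D^2F(Dw_0)[D\zeta,D\zeta]\ge c\int|D\zeta|^2$ for all $\zeta\in C^\infty_0(\Q;\R^m)$.
\item[(T)] The function $\partial_1w^1_0$ attains its minimum $\kappa_0$ over $\overline{\Omega_0}$, on a compact set $Z_0\subset\Omega_0$. If $\Omega_0=\R^n$, then $\liminf_{|x|\to\infty}\partial_1w_0^1>\kappa_0$.
\end{enumerate}
By analyticity, $Z_0$ meets each line in finitely many points.

A \emph{$\tau$-perturbation} is a triple $(\Omega,\bar w,\kappa)$ with $|\kappa-\kappa_0|\le\tau$, of the following form. If $\Omega_0=\R^n$, then $\Omega=\R^n$ and $\bar w=w_0$. Otherwise $\Omega$ is the image of $\Omega_0$ under a map within $\tau$ of the identity in $C^{2,\alpha}$, and $\bar w$ solves the minimal surface system in $\Omega$ with $\|\bar w-w_0\|_{C^{2,\alpha}(\overline\Omega)}\le\tau$.

Let $\dot H^1_0$ be the completion of $C_0^\infty(\Omega)$ in the norm $\|Dv\|_2$, with dual $\dot H^{-1}$. Let $X$ be the space of scalar or vector-valued $v\in\dot H^1_0$ for which
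$$\|v\|_X:=\|Dv\|_2+\|D^2v\|_q<\infty.$$
We will use the interpolation inequality
\begin{equation}\label{interp}
\|Dv\|_\infty+\|Dv\|_q\le t\|D^2v\|_q+C_t\|Dv\|_2,\qquad t>0.
\end{equation}
All constants in this section are uniform over $\tau$-perturbations with $\tau$ small.

\begin{prop}\label{solve}
For every $\tau$-perturbation with $\tau$ small, (\ref{FB}) has a solution $w$ in $\Omega$ with $\|w-\bar w\|_X\le C$ and $H,\partial_1H\in L^q$. As $\tau\to0$ we have $\|D(w-\bar w)\|_\infty\to0$, so $Z$ is a compact subset of any given neighborhood of $Z_0$. If $\partial_1H\equiv0$, then $w=\bar w$. If $Z_0$ is finite, then $\|D(w-\bar w)\|_2=o(\tau)$.
\end{prop}

\begin{proof}
{\bf Step 1: Reduction to a scalar problem.} For $\zeta\in X$ let
$$\mathcal A(\zeta):=\int_\Omega F(D\bar w+D\zeta)-F(D\bar w)-DF(D\bar w)\cdot D\zeta.$$
By (S), whenever $D\zeta$ and $D\hat\zeta$ are uniformly small,
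\begin{equation}\label{convex}
c\|D(\hat\zeta-\zeta)\|_2^2\le\mathcal A(\hat\zeta)-\mathcal A(\zeta)+\langle\M(\bar w+\zeta),\hat\zeta-\zeta\rangle\le C\|D(\hat\zeta-\zeta)\|_2^2.
\end{equation}
The map $\zeta\mapsto\M(\bar w+\zeta)$ is $C^{1,1}$ from the unit ball of $X$ to $\dot H^{-1}\cap L^q$. Its derivative at $0$ is a coercive divergence form system with Lipschitz coefficients, and so is the block corresponding to the last $m-1$ components. That block is an isomorphism from $X$ to $\dot H^{-1}\cap L^q$. This follows from Lax-Milgram and the local $W^{2,q}$ estimates for strongly elliptic systems, summed over balls of a fixed radius.

The implicit function theorem now gives $\delta_1>0$ and, for scalar $v$ with $\|v\|_X\le\delta_1$, a map $S(v)$ with $\|S(v)\|_X\le C\|v\|_X$ such that
$$w_v:=\bar w+(v,S(v))\qquad\text{satisfies}\qquad\M w_v=(f_v,0,\dots,0).$$
Set $E(v):=\mathcal A(v,S(v))$. By (\ref{convex}), $S(v)$ minimizes $\mathcal A(v,\cdot)$ among maps with small gradient. Using (\ref{convex}) again we obtain
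\begin{gather}
0\le E(\hat v)-E(v)+\langle f_v,\hat v-v\rangle\le C\|D(\hat v-v)\|_2^2,\label{Econvex}\\
c\|D(w_v-\bar w)\|_2^2\le E(v)\le C\|Dv\|_2^2.\label{Esize}
\end{gather}
In particular $E$ is convex and continuous.

\medskip
{\bf Step 2: An operator that commutes with translations near $Z_0$.} Let $a_0:=a(Dw_0)$. The $W^{2,q}$ estimate for $a_0^{ij}\partial_{ij}$ and (\ref{interp}) give $C_0\geq 1$ with the following property. If $\tilde a$ is symmetric and Lipschitz with $|\tilde a-a_0|\le1/(8C_0)$, then $\tilde a$ is uniformly elliptic and
\begin{equation}\label{CZ}
\|D^2v\|_q\le C_0\|\dv(\tilde a\nabla v)\|_q+C(\tilde a)\|Dv\|_2\qquad\text{for all }v\in\dot H^1_0.
\end{equation}
We choose
$$\tilde a:=a_0-\int_{-\infty}^{x_1}(\chi_1\partial_1a_0)(t,x')\,dt,$$
where $\chi_1\in C^\infty_0(\Omega_0;[0,1])$ equals $1$ near $Z_0$. Since $Z_0$ is compact and meets lines in finite sets, $\sup_{x'}\int\chi_1\,dx_1$ tends to zero as the support of $\chi_1$ shrinks to $Z_0$. We can therefore arrange that $|\tilde a-a_0|\le1/(8C_0)$. By construction $\partial_1\tilde a=0$ near $Z_0$.

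Fix $\Lambda:=\delta_1/(4C_0)$, and define
$$\N v:=\dv(\tilde a\nabla v)+b,\qquad b:=\chi_2\dv(\tilde a\nabla\bar w^1).$$
Here $\chi_2$ is another cutoff equal to $1$ near $Z_0$. Since $|Z_0|=0$, we can take its support so small that $\|b\|_q\le\Lambda/8$. Let $N\subset\subset\Omega_0$ be a neighborhood of $Z_0$ on which $\partial_1\tilde a=0$ and $\chi_2=1$. Then
\begin{equation}\label{inN}
\N v=\dv\big(\tilde a\nabla(\bar w^1+v)\big)\quad\text{in }N.
\end{equation}
Fix also neighborhoods $N_1\subset\subset N_2\subset\subset N$ of $Z_0$.

\medskip
{\bf Step 3: Minimization with an artificial bound.} For small $\sigma>0$ let
\begin{align*}
\mathcal C_0&:=\{v\in X:\ \|\N v\|_q\le\Lambda,\ \|Dv\|_2\le\sigma\},\\
\mathcal C&:=\{v\in\mathcal C_0:\ \partial_1(\bar w^1+v)\ge\kappa\}.
\end{align*}
By (\ref{CZ}), for $v\in\mathcal C_0$ we have $\|D^2v\|_q\le2C_0\Lambda$ and $\|v\|_X\le\delta_1$. By (\ref{Esize}) and (\ref{interp}), $D(w_v-\bar w)$ tends to zero in $L^q\cap L^\infty$ as $\sigma\to0$, uniformly on $\mathcal C_0$. Using (\ref{scalar}) for both $w_v$ and $\bar w$, we have
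$$f_v-\N v=\big(a(Dw_v)-\tilde a\big)^{ij}v_{ij}+\big(a(Dw_v)-a(D\bar w)\big)^{ij}\bar w^1_{ij}-(\partial_i\tilde a^{ij})v_j-b.$$
The $L^q$ norm of the right side is at most $\Lambda/4+\Lambda/8+o(1)$ as $\sigma,\tau\to0$. We may thus fix $\sigma$ so that, for $\tau$ small and all $v\in\mathcal C_0$,
\begin{equation}\label{key}
\|f_v-\N v\|_q\le\Lambda/2,\qquad\partial_1(\bar w^1+v)>\kappa\ \text{ outside }N_1.
\end{equation}

If $\psi\in C^\infty_0(\Omega_0)$ and $\partial_1\psi\ge1$ near $Z_0$, then $2\tau\psi\in\mathcal C$ for $\tau$ small, depending on $\psi$. So $\mathcal C$ is a nonempty, closed, bounded and convex subset of the reflexive space $X$, and $E$ has a minimizer $v$ in $\mathcal C$. Let $w:=w_v$ and $f:=f_v$. By (\ref{Esize}),
\begin{equation}\label{small}
\|D(w-\bar w)\|_2\le C\tau\|D\psi\|_2,
\end{equation}
with $C$ independent of $\psi$. In particular $\|Dv\|_2\le\sigma/2$ for small $\tau$, and $\|D(w-\bar w)\|_\infty\to0$ by (\ref{interp}). If $Z_0$ is finite, then $\|D\psi\|_2$ can be made arbitrarily small by scaling, so the left side of (\ref{small}) is $o(\tau)$.

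\medskip
{\bf Step 4: The artificial bound is not attained.} Let $q'=q/(q-1)$ and $\lambda>0$. Let $e$ minimize
$$\int_\Omega\frac12\tilde a\nabla e\cdot\nabla e+\frac{\lambda}{q'}\Big|\frac e\lambda\Big|^{q'}-e\,\N v$$
over $\dot H^1_0\cap L^{q'}$, and set $v_\lambda:=v+e$. The Euler-Lagrange equation reads
\begin{equation}\label{resolvent}
\N v_\lambda=|e/\lambda|^{q'-2}(e/\lambda),\qquad\text{that is,}\qquad e=\lambda|\N v_\lambda|^{q-2}\N v_\lambda.
\end{equation}
Thus $\N v_\lambda\in L^q$ and $v_\lambda\in X$. Testing the equation with $e$ gives
$$\int\tilde a\nabla e\cdot\nabla e+\lambda\|\N v_\lambda\|_q^q=\int e\,\N v\le\lambda\Lambda\|\N v_\lambda\|_q^{q-1}.$$
Hence $\|\N v_\lambda\|_q\le\Lambda$ and $\|De\|_2^2\le C\lambda$. So $v_\lambda\in\mathcal C_0$ for small $\lambda$.

We claim that $v_\lambda\in\mathcal C$. For small $h>0$ write $\delta_hG:=G(\cdot+he_1)-G$, and consider on $N_2$ the function
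$$G_h:=\delta_h(\bar w^1+v_\lambda)-\kappa h.$$
By (\ref{key}), $G_h>0$ near $\partial N_2$. Since $v\in\mathcal C$ we have $\delta_he\le G_h$. On $\{G_h<0\}$ it follows that $\delta_he<0$, and thus $\delta_h(\N v_\lambda)<0$ by (\ref{resolvent}). By (\ref{inN}) and $\partial_1\tilde a=0$, this says that $\dv(\tilde a\nabla G_h)<0$ on $\{G_h<0\}$. The maximum principle gives $G_h\ge0$ in $N_2$. Together with (\ref{key}), this proves the claim.

Now $E(v)\le E(v_\lambda)$, so (\ref{Econvex}) gives $\int f_{v_\lambda}e\le0$. Using (\ref{resolvent}) and (\ref{key}),
$$\|\N v_\lambda\|_q^q\le\int(\N v_\lambda-f_{v_\lambda})|\N v_\lambda|^{q-2}\N v_\lambda\le\frac\Lambda2\|\N v_\lambda\|_q^{q-1}.$$
Letting $\lambda\to0$ we conclude that $\|\N v\|_q\le\Lambda/2$.

\medskip
{\bf Step 5: The multiplier.} Both inequalities defining $\mathcal C_0$ are strict at $v$. So if $\psi\in C^\infty_0(\Omega)$ and $\partial_1\psi\ge0$ near $Z$, then $v+t\psi\in\mathcal C$ for small $t>0$, and (\ref{Econvex}) gives $\int f\psi\le0$. In particular $f=0$ outside $Z$. Extend $f$ by zero and let
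$$H:=-\int_{x_1}^\infty f(t,x')\,dt.$$
Given $\eta\in C^\infty_0(\R^n)$ with $\eta\ge0$ near $Z$, take $\psi=\chi\int_{-\infty}^{x_1}\eta\,dt$, where $\chi\in C_0^\infty(\Omega)$ equals $1$ near $Z$. We get $\int H\eta=-\int f\psi\ge0$. Hence $H\ge0$, and $H=0$ almost everywhere outside $Z$. Since $\partial_1H=f\in L^q$, the map $w$ solves (\ref{FB}). Finally, if $f\equiv0$, then $w=\bar w$ by (\ref{convex}).
\end{proof}

\section{Examples on bounded domains}\label{Bounded}

In this section we prove Theorem \ref{main}. Choose points $y^j=(t_j,b_j)\in U$, $1\le j\le J$, with $t_1<\dots<t_J$, forming a set within Hausdorff distance $\epsilon/4$ of $K$. If $K$ is a point we take $J=1$. Fix $L$ so that $\overline U\subset(-L,L)\times B'_L$, where $B'_L\subset\R^{n-1}$ is the ball of radius $L$.

\subsection{A Vertical Segment}
Let $0<\delta<\delta_0/4$. Let $W$ be the solution to the minimal surface system near the origin with the Cauchy data
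$$(W^1,W^2)=(x_1|x'|^2,\,\delta x_2),\qquad(\partial_3W^1,\partial_3W^2)=(x_2,\,Ax_1)\qquad\text{on }\{x_3=0\},$$
and with the other components zero. Here $\delta A:=1+(n-2)(1+\delta^2)$.

At the origin $g$ is diagonal, with $g_{22}=1+\delta^2$ and the other diagonal entries equal to $1$. The only nonzero second derivative of $W^1$ there is $W^1_{23}=1$, and $\partial_1g^{23}=-\delta A/(1+\delta^2)$. Differentiating $g^{ij}W^1_{ij}=0$ in $x_1$ gives
$$W^1_{133}(0)+\frac2{1+\delta^2}+2(n-3)-\frac{2\delta A}{1+\delta^2}=0,$$
so $W^1_{133}(0)=2$. The matrix
$$B(s):=D^2_{x'}\partial_1W^1(s,0)$$
therefore satisfies $B(0)=2I$. Fix $\ell>0$ so small that $B\ge I$ and $|DW|<\delta_0/2$ on the segment $[-2\ell,2\ell]\times\{0\}$. Note that $W^1$ and $\nabla_{x'}W^1$ vanish on this segment.

\subsection{Prescribing the Vertical Points}
Pick $s_1<\dots<s_J$ in $(-\ell,\ell)$. Choose a polynomial $Q$ with
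$$Q'=Q_0\prod_j(s-s_j)^2,\qquad Q_0>0\text{ on }[-2\ell,2\ell],\qquad Q(-\ell)<-L,\qquad Q(\ell)>L,$$
and with $Q(s_j)$ as close to $t_j$ as we like. (Find a continuous $Q_0>0$ giving the desired increments, and approximate it by a polynomial.) Moving the points $y^j$ slightly, we may assume that $Q(s_j)=t_j$. Choose polynomials $\beta:\R\to\R^{n-1}$ and $R_j:\R\to\R$ with $\beta'(s_j)=-B(s_j)b_j$ and $R_j'(s_i)=\delta_{ij}$.

Let $\mu\in\R^J$ range over the cube $|\mu_j-\frac12B(s_j)b_j\cdot b_j|\le1$. Let $W_{r,\mu}$ be the solution obtained by adding to the Cauchy data of $W^1$ those of
$$r\big(Q(x_1)+\beta(x_1)\cdot x'\big)+r^2\mu_jR_j(x_1).$$
By Cauchy-Kovalevskaya with parameters, for small $r$ this solution exists in a fixed neighborhood of the segment, and is analytic in $(x,r,\mu)$. Taylor expansion in $x'$ gives $W^1_{r,\mu}(s,rb)=rQ(s)+O(r^2)$ and
\begin{align*}
p(s,b)&:=\partial_1W^1_{r,\mu}(s,rb)\\
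&=rQ'(s)+r^2\Big(\mu_jR_j'(s)+\beta'(s)\cdot b+\frac12B(s)b\cdot b\Big)+O(r^3).
\end{align*}
These expansions hold in $C^2([-2\ell,2\ell]\times\overline{B'_L})$, uniformly in $\mu$.

Fix disjoint closed intervals $I_j$ centered at $s_j$ on which $Q'''>0$, and let $r>0$ be small. Then $p>0$ when $s\notin\bigcup_jI_j$. On $I_j\times\overline{B'_L}$ we have
$$D^2p=\begin{pmatrix}rQ'''+O(r^2)&O(r^2)\\O(r^2)&r^2B+O(r^3)\end{pmatrix}>0.$$
So $p$ has a unique minimum point in this set. As $r\to0$ that point tends to $(s_j,b_j)$, and the minimum value is
$$r^2\Big(\mu_j-\frac12B(s_j)b_j\cdot b_j+o(1)\Big).$$
The minimum values are continuous in $\mu$. By the Poincar\'e-Miranda theorem, we can choose $\mu$ so that all $J$ of them vanish.

With this $\mu$, set
$$w_0(x):=r^{-1}W_{r,\mu}(rx)\qquad\text{on}\qquad\Q:=(-2\ell/r,2\ell/r)\times B'_L.$$
Then $|Dw_0|<\delta_0/2$, and $\partial_1w^1_0\ge0$ on $\overline\Q$ with equality at exactly $J$ points $x^j$. The map
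$$Y_0(x):=(w^1_0(x),x')=(Q(rx_1),x')+O(r)$$
is a homeomorphism of $\Q$ onto a neighborhood of $\overline U$, and a local diffeomorphism away from the points $x^j$. We fix $r$ so small that $Y_0(x^j)\in U\cap B_{\epsilon/4}(y^j)$ for each $j$, and that $\Omega_0:=Y_0^{-1}(U)$ lies in $\{|x_1|<\ell/r\}$. Then $\Omega_0\subset\subset\Q$ is a smooth domain. Conditions (S) and (T) hold with $\kappa_0=0$ and $Z_0=\{x^1,\dots,x^J\}$.

\subsection{Stability}
Let $\tau>0$ be small, and use the coordinates $(y,\hat z)$ with $\kappa=\tau$. In these coordinates the graph of $w_0$ is still a smooth graph near $\partial U$. Call its boundary values $\varphi_\tau$, and let
$$\mathcal O:=\{\varphi:\ \|\varphi-\varphi_\tau\|_{C^{2,\alpha}(\partial U)}<\tau^2\}.$$
Let $\varphi\in\mathcal O$. In the coordinates $(x,z)$, the graph of $\varphi$ lies over the boundary of a domain $\Omega$ that is $O(\tau)$-close to $\Omega_0$ in $C^{2,\alpha}$. It is the graph of a map that is $O(\tau^2)$-close to $w_0|_{\partial\Omega}$ in $C^{2,\alpha}$. By (S) and the implicit function theorem, there is a solution $\bar w$ to the minimal surface system in $\Omega$ with these boundary values and with $\|\bar w-w_0\|_{C^{2,\alpha}}\le C\tau^2$. Thus $(\Omega,\bar w,\tau)$ is a $C\tau$-perturbation. Proposition \ref{solve} gives a solution $w$ of (\ref{FB}) with the same boundary values, and
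\begin{equation}\label{littleo}
\|D(w-w_0)\|_{L^2(\Omega)}=o(\tau).
\end{equation}

Fix disjoint balls $B^j\subset\subset\Omega_0$ centered at $x^j$, over which the graph of $w_0$ has diameter less than $\epsilon/4$. For small $\tau$ we have $Z\subset\bigcup_jB^j$. We claim that
\begin{equation}\label{active}
\partial_1H\not\equiv0\quad\text{in each }B^j.
\end{equation}
If not, $w$ and $w_0$ both solve the minimal surface system in some $B^j$. Their difference then solves a linear elliptic system in divergence form, with coefficients bounded in $C^\alpha$. Interior estimates and (\ref{littleo}) give $|D(w-w_0)(x^j)|=o(\tau)$. This contradicts $\partial_1w^1(x^j)\ge\tau$ and $\partial_1w_0^1(x^j)=0$.

\subsection{Calibration}
In a fixed neighborhood of $\partial\Omega$ we have $g^{ij}w_{ij}=0$, with coefficients bounded in $C^\alpha$. By Schauder estimates $w$ is bounded in $C^{2,\alpha}$ there, so $w-w_0\to0$ in $C^{2,\alpha/2}$ there as $\tau\to0$. We can thus extend $w$ to $\Q$ so that $w-w_0\to0$ in $C^2$ outside $\bigcup_jB^j$. For small $\tau$ the extension satisfies $|Dw|<\delta_0$, and $\partial_1w^1>\kappa$ outside $Z$. The function
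$$h:=\M w-(\partial_1H,0,\dots,0)$$
is continuous on $\Q$, vanishes on $\overline\Omega$, and tends uniformly to zero as $\tau\to0$.

Let $\mathcal R=[-\frac{3\ell}{2r},\frac{3\ell}{2r}]\times[-R_1,R_1]^{m-1}$. If $R_1$ and then $R$ are large, independently of $\tau$, the inclusions required in Lemma \ref{criterion} hold for small $\tau$. On $\Q\times\{|z|<R\}$ define
$$\omega:=\omega_w+(h\cdot z-R|h|)\,dx.$$
Conditions (a) and (c) of Lemma \ref{criterion} are immediate. The coefficient $h\cdot z-R|h|$ lies in $[-2R|h|,0]$. If $dx(\xi)\ge0$, then $\omega(\xi)\le\omega_w(\xi)$. If $dx(\xi)<0$, then $\omega(\xi)\le\frac12+2R|h|<1$. This gives (b).

The graph of $w$ over $\Omega$ is therefore the minimizer for $(U,\varphi)$. It is $C^{1,\alpha}$ because $w\in W^{2,q}$. Properties (1)--(3) follow from $Z\subset\bigcup_jB^j$, (\ref{active}) and Section \ref{Vert}. This proves Theorem \ref{main}.\qed

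\section{Entire example}\label{Entire}

In this section $n=2l+2$ is large, and $\R^n=\mathbb C^{l+1}$. We write $\jp X:=\sqrt{1+|X|^2}$.

\subsection{Equivariant Solutions}
For $j=1,2$, let $V_j$ be the space of real homogeneous harmonic polynomials of degree $2j$ that are invariant under $x\mapsto e^{is}x$. Let $\Phi_j:\mathbb S^{n-1}\to V_j$ be the map whose components form an $L^2$-orthonormal basis of $V_j$, scaled so that $|\Phi_j|=1$. It is $U(l+1)$-equivariant, and constant on the Hopf circles. On the $2l$ directions tangent to the sphere and orthogonal to a Hopf circle, $d\Phi_j$ is $\lambda_j$ times an isometry, where
$$2l\lambda_j^2=2j(2j+2l).$$
The function $\Phi_2(\cdot)\cdot\Phi_2(\theta')$ is the zonal element of $V_2$. With $t=|\langle\theta,\theta'\rangle_{\mathbb C}|^2$, it equals $[(l+2)(l+3)t^2-4(l+2)t+2]/[l(l+1)]$. Hence
\begin{equation}\label{zonal}
|\Phi_2(\theta)-\Phi_2(\theta')|^2=\frac{2(l+2)\big(l-1+(l+3)t\big)}{l(l+1)}(1-t)\ge1-t.
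\end{equation}

We take $\R^m=V_1\oplus V_2$, and consider maps
$$w(r\theta)=\big(\rho_1(r)\Phi_1(\theta),\,\rho_2(r)\Phi_2(\theta)\big).$$
Let $\phi_j=\rho_j/r$, $\psi_j=\rho_j'$ and $G=1+\lambda_1^2\phi_1^2+\lambda_2^2\phi_2^2$. The metric $g$ has eigenvalue $1+|\psi|^2$ in the radial direction, $1$ in the Hopf direction, and $G$ in the others. With a dot for $d/d\log r$, the system $g^{ij}w_{ij}=0$ becomes (with no sum over $j$)
\begin{equation}\label{ODE}
\dot\phi_j=\psi_j-\phi_j,\qquad\dot\psi_j=-(1+|\psi|^2)\Big(\psi_j+\frac{2l}G(\psi_j-\lambda_j^2\phi_j)\Big).
\end{equation}
The origin is a hyperbolic equilibrium. Its unstable eigenvalues are $2j-1$, with eigenvectors $\psi_j=2j\phi_j$, for $j=1,2$. A trajectory in the unstable manifold gives a map that is $C^1$ at $x=0$, and hence an analytic solution.

Consider first the invariant plane $\phi_1=\psi_1=0$, and drop the index $2$. Then $\lambda^2=4(l+2)/l\in[4,5]$, and (\ref{ODE}) reads
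$$\dot\phi=\psi-\phi,\qquad\dot\psi=-k\,\big(\psi-\Psi(\phi)\big),$$
where
$$\Psi(\phi):=\frac{(8l+16)\phi}{2l+1+\lambda^2\phi^2},\qquad k:=\frac{1+\psi^2}{1+\lambda^2\phi^2}\,(2l+1+\lambda^2\phi^2).$$
There is an equilibrium $\phi=\psi=\phi_*$, with $\lambda^2\phi_*^2=6l+15$. The unstable trajectory from the origin gives one of the entire graphs of \cite{XYZ1}. We need estimates for it that are uniform in $l$. Until the end of Section \ref{Vanish}, $C$ is independent of $l$.

Let $E:=\Psi(\phi)-\phi$, $e:=\psi-\Psi(\phi)$ and $\vartheta:=20/l$. We have $|\Psi'|\le5$, and $0<E\le4\phi$ for $0<\phi<\phi_*$. In the region
$$0<\phi<\phi_*,\qquad|e|\le\vartheta E,$$
it follows that $\phi\le\psi\le6\phi$ and $2l/5\le k\le Cl$. Since $\dot\phi=E+e$ and $\dot e=-ke-\Psi'\dot\phi$, where $|e|=\vartheta E$ we have
$$\big(|e|-\vartheta E\big)^{\textstyle\cdot}\le\big(-8+(5+6\vartheta)(1+\vartheta)\big)E<0.$$
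The unstable trajectory with $\phi>0$ starts in this region, because $\Psi'(0)=4+12/(2l+1)$ and $\psi/\phi\to4$ as $r\to0$. So it stays in the region, $\dot\phi\ge(1-\vartheta)E$, and $\phi$ increases to $\phi_*$. Moreover $|\dot\psi|\le k\vartheta E\le C\phi$, and $\dot\phi\ge\phi$ while $\phi\le1$. Normalizing so that $\phi=1$ at $r=1$, we get
\begin{equation}\label{profile}
\phi\le\rho'\le6\phi,\qquad r|\rho''|\le C\phi,\qquad\phi\le C\sqrt n,\qquad\phi\le r\ \text{ for }r\le1.
\end{equation}
Let $w_*=(0,\rho\Phi_2)$ be the corresponding entire solution, and let $M$ be its graph.

\subsection{A Vanishing Calibration}\label{Vanish}
For a normal vector $\nu$ to $M$, let $A^\nu$ be the shape operator and $|A^\nu|$ its Hilbert-Schmidt norm.

\begin{lem}\label{geometry}
At each $X\in M$ we have $|A^\nu|\le C\sqrt n\,|\nu|/\jp X$. The intrinsic distance in $M$ is at most $C$ times the Euclidean distance.
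\end{lem}

\begin{proof}
On each great circle, $\Phi_2$ is a trigonometric polynomial of degree at most $4$ with values in the unit sphere. By Bernstein's inequality its first two derivatives are bounded independently of $l$. With (\ref{profile}) this gives
$$|D^2w_*[v,v']|\le C\frac\phi r|v||v'|.$$
Let $|\nu|=1$. On the tangent vectors lying over $v$ and $v'$, the form $A^\nu$ is bounded by $|D^2w_*[v,v']|$. If $r\le1$, all entries of $A^\nu$ in any orthonormal frame are thus controlled in operator norm by $C$, so $|A^\nu|\le C\sqrt n$.

If $r\ge1$, then $\phi\ge1$ and $\jp X\le2r\phi$. For $v\perp i\theta$ we have $|Dw_*v|\ge\phi|v|$. So on the orthogonal complement of the Hopf direction $(i\theta,0)$, the operator norm of $A^\nu$ is at most $C/(r\phi)\le C/\jp X$. The vector of mixed entries has length at most $C/r$. The remaining entry is at most $1/r$, since $M$ contains a circle of radius $r$ in the Hopf direction. As $1/r\le C\sqrt n/\jp X$, the first claim follows.

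Let $X,X'\in M$ lie over $r\theta$ and $r'\theta'$. Since $\rho$ is monotone, moving $X'$ radially to radius $r$ takes length at most $2|X-X'|$. So we may assume $r=r'$. Write $\langle\theta',\theta\rangle_{\mathbb C}=e^{is}\cos\beta$, with $|s|\le\pi$ and $0\le\beta\le\pi/2$. We can join $\theta$ to $\theta'$ by an arc of length $\beta$ orthogonal to the Hopf circles, followed by a Hopf arc of length $|s|$. The lifted path has length at most $C(r\beta+r|s|+\rho\beta)$. We have $\beta+|s|\le C|\theta-\theta'|$, and $\beta\le C|\Phi_2(\theta)-\Phi_2(\theta')|$ by (\ref{zonal}). The length is therefore at most $C|X-X'|$.
\end{proof}

Let $t(X):=24\jp X/n$. For large $n$, the map $(X,\nu)\mapsto X+\nu$ is a diffeomorphism from $\{|\nu|<t(X)\}$ onto a tube around $M$. It is a local diffeomorphism because $|A^\nu|\le C/\sqrt n$ there. To see that it is injective, suppose that $X+\nu=X'+\nu'=:X''$ with $X\ne X'$. By Lemma \ref{geometry}, $X$ and $X'$ are joined by a geodesic of length at most $C\jp X/n$, whose curvature is at most $C\sqrt n/\jp X$. The squared distance to $X''$ is then strictly convex along this geodesic. It has critical points at both ends, which is impossible.

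On the tube let $\Pi(X+\nu):=X$ and $s:=|\nu|/t(X)$. Let $\mathbf v:=X^{T}/n$, where $X^T$ is the tangential part of the position vector. Since $M$ is minimal, $\dv_M\mathbf v=1$. Fix a smooth function $h$ on $[0,1]$ that vanishes near $1$, with $h(0)=1$, $0\le h(s^2)\le1-s^2$ and $|h'|\le2$. Following the idea of Lawlor \cite{La}, we set
$$\omega_*:=d\big(h(s^2)\,\Pi^*(\iota_{\mathbf v}\mathrm{vol}_M)\big),$$
extended by zero outside the tube. This is a smooth closed form, equal to the volume form of $M$ at points of $M$. We claim that its Euclidean norm satisfies
\begin{equation}\label{norm}
|\omega_*|^2\le1-s^2/2\quad\text{in the tube}.
\end{equation}

Indeed, let $\xi_X$ be the unit tangent $n$-covector at $X$, and let $\mathcal J:=\det(I-A^\nu)$. Then
$$\Pi^*\mathrm{vol}_M=\mathcal J^{-1}\xi_X,\qquad d(s^2)=2s\,t^{-1}d|\nu|-2s^2\,\Pi^*d\log t,$$
and so
$$\mathcal J\omega_*=\big(h-2s^2h'\,\mathbf v\cdot\nabla\log t\big)\xi_X+2sh't^{-1}\,d|\nu|\wedge\iota_{(I-A^\nu)\mathbf v}\xi_X.$$
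The two terms are orthogonal. Since $|\mathbf v\cdot\nabla\log t|\le1/n$ and $|\mathbf v|\le t/24$, their norms are at most $1-(1-4/n)s^2$ and $s/3$. Since $A^\nu$ is traceless and small, $\mathcal J\ge e^{-|A^\nu|^2}\ge1-Cs^2/n$. Thus
$$|\omega_*|^2\le(1+Cs^2/n)\big(1-(8/9-4/n)s^2\big),$$
which gives (\ref{norm}) for large $n$.

\subsection{Perturbing the Calibration}
From now on $n$ is fixed, and constants may depend on it.

\begin{lem}\label{robust}
There is $\epsilon_1>0$ with the following property. Let $w\in C^1(\R^n;\R^m)$ satisfy
$$\jp x^{-1}|w-w_*|+|D(w-w_*)|\le\epsilon_1.$$
Then the inequality in {\rm(S)} holds for $w$. Moreover, there is a continuous form $\omega$ on $\R^{n+m}$ with $d\omega=-(\M w)^\gamma dz_\gamma\wedge dx$ that satisfies {\rm(b)} and {\rm(c)} of Lemma \ref{criterion} for the graph of $w$.
\end{lem}

\begin{proof}
The profile of $w_*$ is a bounded trajectory of (\ref{ODE}). Hence $|D^kw_*|\le C_k\jp x^{1-k}$ and $|D^k\omega_*|\le C_k\jp x^{-k}$ for all $k$. Let $\tilde z:=(z-w_*(x))/\jp x$. For unit $\xi$ we have
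$$1-\omega_*(\xi)=\tfrac12|\xi-\omega_*|^2+\tfrac12(1-|\omega_*|^2).$$
Since $M$ is a Lipschitz graph, $s\ge c\min\{1,|\tilde z|\}$ in the tube. Also $|\omega_*-\xi(Dw_*(x))|\le C|\tilde z|$. So (\ref{norm}) gives
\begin{equation}\label{strict}
1-\omega_*(\xi)\ge c\min\big\{1,\ |\tilde z|^2+|\xi-\xi(Dw_*(x))|^2\big\}\quad\text{on }\R^{n+m}.
\end{equation}

Define
$$\LL(x,z,P):=F(P)\big(1-\omega_*(x,z)(\xi(P))\big).$$
As a function of $(\tilde z,P-Dw_*(x))$, this is bounded in $C^3$ on the unit ball, uniformly in $x$, and it vanishes at the origin. By (\ref{strict}) it is uniformly convex in a ball of a fixed radius $\delta_2$. Since $\omega_*$ is closed, $\int\LL(x,w,Dw)$ and $\int F(Dw)$ change by the same amount under compactly supported variations. Comparing second variations gives (S), provided $\epsilon_1<\delta_2$. Comparing first variations gives
$$\dv\sigma-\sigma_0=\M w,\qquad\text{where}\quad\sigma:=\LL_P(x,w,Dw),\quad\sigma_0:=\LL_z(x,w,Dw).$$
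We have $|\sigma|+\jp x|\sigma_0|+|\LL(x,w,Dw)|\le C\epsilon_1$. The field
$$\tilde\sigma^\gamma_i:=x_i\int_0^1\sigma_0^\gamma(tx)\,t^{n-1}dt$$
satisfies $\dv\tilde\sigma=\sigma_0$ and $|\tilde\sigma|\le C\epsilon_1$.

Let $\chi=\chi(\tilde z)$ be a cutoff equal to $1$ for $|\tilde z|\le1$ and to $0$ for $|\tilde z|\ge2$. Set
$$\omega:=\omega_*+\LL(x,w,Dw)\,dx+(\sigma-\tilde\sigma)^\gamma_i\eta^\gamma_i+d\big(\chi\,(z_\gamma-w^\gamma)\,\tilde\sigma^\gamma_i\,\iota_{e_i}dx\big).$$
Then $d\omega=-(\M w)^\gamma dz_\gamma\wedge dx$. The last term equals
$$\chi\big(\tilde\sigma^\gamma_i\eta^\gamma_i+\sigma_0\cdot(z-w)\,dx\big)+(z_\gamma-w^\gamma)\,\tilde\sigma^\gamma_i\,d\chi\wedge\iota_{e_i}dx.$$
Since $|d\chi|\le C/\jp x$, we see that $\omega$ is continuous and $|\omega-\omega_*|\le C\epsilon_1$.

For $\epsilon_1$ small, (\ref{strict}) now shows that $\omega(\xi)<1$ unless $\xi=\xi(P)$ with $(\tilde z,P-Dw_*)$ in the ball of radius $\delta_2$. In that case $\chi=1$, and
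$$F(P)\big(1-\omega(\xi)\big)=\LL(x,z,P)-\LL(x,w,Dw)-\sigma_0\cdot(z-w)-\sigma\cdot(P-Dw).$$
By convexity this is nonnegative, and it vanishes exactly when $(z,P)=(w,Dw)$.
\end{proof}

\subsection{A Sublinear Component}
The equilibrium $\phi=\psi=(0,\phi_*)$ is a sink of the full system (\ref{ODE}). Indeed, the linearization there splits into two $2\times2$ blocks, both with negative trace. Since $G+2l=2l\lambda_2^2$ at this point, the determinant of the first block is a positive multiple of $\lambda_2^2-\lambda_1^2>0$. The determinant of the second is $k(1-\Psi'(\phi_*))$, which is positive because $\Psi(\phi)/\phi$ has negative derivative.

The trajectory of $w_*$ lies in the two-dimensional unstable manifold of the origin, and converges to this sink. We can therefore find another trajectory in the unstable manifold, with $\phi_1\not\equiv0$, that converges to the sink and is as close as we like to that of $w_*$, uniformly in $r$. It defines an entire analytic solution $w_0$, with $Dw_0$ and $D^2w_0$ bounded, such that
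$$\jp x^{-1}|w_0-w_*|+|D(w_0-w_*)|\le\epsilon_1/2.$$
By Lemma \ref{robust}, $w_0$ satisfies (S).

Let $w_0^1$ be a component of $\rho_1\Phi_1$. It is even and nonconstant, and $\nabla w_0^1\to0$ at infinity because $\phi_1,\psi_1\to0$. Choose coordinates so that $\partial_1w^1_0\not\equiv0$. This derivative is odd and tends to zero at infinity, so it has a negative minimum $\kappa_0$. Thus (T) holds.

\begin{proof}[Proof of Theorem \ref{entire}]
Apply Proposition \ref{solve} with $\Omega=\R^n$, $\bar w=w_0$ and $\kappa=\kappa_0+\tau$, where $\tau>0$ is small. Let $T$ be the graph of the resulting map $w$. Since $w_0$ violates the constraint, $w\ne w_0$, and so $\partial_1H\not\equiv0$.

The gradient of $w$ is bounded, and $\partial_1w^1-\kappa$ is bounded below by a positive constant outside a compact set. So $Y$ is a proper map onto $\R^n$, and $u$ is Lipschitz outside a ball. Properties (1) and (2) follow from Section \ref{Vert}.

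As $\tau\to0$, the difference $w-w_0$ tends to zero in $L^{2n/(n-2)}$ by (\ref{small}), and its gradient tends to zero uniformly. So $w-w_0\to0$ uniformly, and Lemma \ref{robust} applies to $w$. Property (3) now follows from Lemma \ref{criterion}, with $\Q=\R^n$, $R=\infty$, $U=B$ and $\Omega=Y^{-1}(B)$.
\end{proof}

\section{Entire minimizers in dimension three}\label{Three}

We will use the Bernstein theorem of Barbosa and Fischer-Colbrie: a Lipschitz map on $\R^3$ whose graph is stationary is affine (see \cite{FC}, and \cite{Di} for an account).

\begin{prop}\label{liouville}
Let $T$ be an integer rectifiable $3$-current in $\R^3\times\R^m$ that agrees with the graph of a Lipschitz map $u$ outside $B_{R_0}\times\R^m$. Assume that for all large $R$, the part of $T$ over $B_R$ has least mass in $\K(B_R,u|_{\partial B_R})$. Then $T$ is a plane.
\end{prop}

\begin{proof}
Small ambient deformations of a Lipschitz graph are Lipschitz graphs, so $T$ is stationary outside $\overline{B_{R_0}}\times\R^m$. Along some sequence $R_k\to\infty$, the maps $u(R_k\,\cdot)/R_k$ converge locally uniformly on $\R^3\setminus\{0\}$ to a Lipschitz map $u_\infty$. By Allard's compactness theorem \cite{Al}, after passing to a subsequence their graphs converge in $\{y\ne0\}$ to a stationary integral varifold supported on the graph of $u_\infty$. It has multiplicity one, because the identity $\int\eta(y)\,|dy(\xi)|\,d\mathcal H^3=\int\eta\,dy$ for graphs passes to the limit. A point is removable for stationarity, so the graph of $u_\infty$ is a plane $\mathcal P$. By Allard's regularity theorem \cite{Al}, the convergence is smooth near $\partial B_1$.

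Let $T_k$ be the part of $T/R_k$ over $B_1$. For large $k$, $\partial T_k$ is a graph with small $C^{2,\alpha}$ norm over the boundary of a uniformly convex domain in $\mathcal P$. By the implicit function theorem it bounds a minimal graph $\Gamma_k$ over that domain, whose $C^{2,\alpha}$ norm tends to zero. The form $\omega_w$ associated to $\Gamma_k$ is a calibration in the convex cylinder over this domain. After projecting to the cylinder, the equality argument in Lemma \ref{criterion} shows that $\Gamma_k$ is the only integral current of least mass with this boundary. But $\Gamma_k$ is also a smooth graph over $B_1$, so $\mass(T_k)\le\mass(\Gamma_k)$. Hence $T_k=\Gamma_k$. The second fundamental form of $T$ over $B_{R_k}$ is therefore $o(1/R_k)$, and $T$ is a plane.
\end{proof}

\end{document}
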